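\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\e}{\epsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\LIM}{\operatorname{LIM}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vs}{\vskip 5pt}

\begin{document}

\title[Apollonian packings and chains of circles]{Apollonian circle packings and chains of tangent circles: an elementary count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Kontorovich and Oh that a bounded Apollonian packing, or one period of a strip packing, contains asymptotically $c\cdot T^\alpha$ circles of curvature at most $T$. Here $c>0$, and $\alpha$ is the Hausdorff dimension of the residual set. The proof starts from Descartes' theorem and uses no spectral theory, ergodic theory or complex analysis. Its main ingredient is that a fixed proportion of every curvilinear triangle can be cut into nearly congruent copies of one model triangle, of any prescribed small size.
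\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Four mutually tangent discs with disjoint interiors in the Riemann sphere leave four curvilinear triangles uncovered. We call the closures of these triangles {\it interstices}. Inscribing a circle in an interstice divides what remains of it into three smaller interstices. When this is repeated indefinitely, the resulting family of circles is an {\it Apollonian circle packing}.

A packing is {\it bounded} if one of its circles encloses all the others, and it is a {\it strip packing} if two of its circles are parallel lines. The curvature of a circle is the reciprocal of its radius. It is taken with a minus sign for an enclosing circle, and is zero for a line.

\vs
\noindent{\bf The circle counting theorem:}
For a bounded packing $\cP$, let $N^{\cP}(T)$ count the circles of $\cP$ with curvature at most $T$. For a strip packing, we count only the circles in one period. Removing from the plane all the open discs of the packing leaves the {\it residual set}. Its Hausdorff dimension $\alpha\approx 1.3057$ (see \cite{McMullen}) is the same for all packings.

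Boyd \cite{Boyd1973, Boyd1982} proved that $N^{\cP}(T)=T^{\alpha+o(1)}$. The purpose of this paper is to give a short proof of the asymptotic formula, which is the main theorem of \cite{KO}.

\begin{Thm}[Kontorovich--Oh]\label{main}
Let $\cP$ be a bounded Apollonian packing or a strip packing. Then there is a constant $c_{\cP}>0$ such that
$$N^{\cP}(T)\sim c_{\cP}\cdot T^\alpha\quad\text{as } T\to\infty .$$
\end{Thm}

Kontorovich and Oh derived this from the equidistribution of horospheres in a hyperbolic $3$-manifold of infinite volume. They used Patterson--Sullivan theory, the Lax--Phillips spectral gap and the Burger--Roblin measure classification. The later proofs known to us are of three kinds. Oh and Shah \cite{OhShah} rely on mixing of the geodesic flow. Lee and Oh \cite{LeeOh}, Vinogradov \cite{Vinogradov}, Kontorovich and Lutsko \cite{KL}, and recently Edwards \cite{Edwards} rely on spectral theory, and obtain error terms as well. Pollicott \cite{Pollicott} and Pollicott and Urba\'nski \cite{PU} study the spectrum of complex transfer operators and apply a Tauberian theorem. Such operators also underlie the renewal theorem, in the style of Lalley \cite{Lalley}, which is used by Kesseb\"ohmer and Kombrink \cite{KK}.

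The proof below needs none of these theories. Beyond plane geometry and calculus, it quotes three classical facts, each stated where it is used: Descartes' circle theorem, the existence of a Banach limit, and the mass distribution principle. In particular, Boyd's theorem is not assumed.

\vs
\noindent{\bf Counting circles in a gap:}
We record an interstice by the curvatures of its sides. A {\it gap} is a triple of real numbers $v=(a,b,c)$ with
$$a\le b\le c,\qquad a+b>0,\qquad ab+bc+ca>0 .$$
The curvature of its inscribed circle is
$$d=\kappa(v):=a+b+c+2\sqrt{ab+bc+ca},$$
and its {\it children} are
$$v_0:=(a,b,d),\qquad v_1:=(a,c,d),\qquad v_2:=(b,c,d).$$
These are again gaps. Thus every finite word $\omega$ in the letters $0,1,2$ defines a {\it descendant} $v_\omega$, by $v_\emptyset=v$ and $v_{\omega i}=(v_\omega)_i$. Set
$$N(v,T):=\#\{\omega:\kappa(v_\omega)\le T\}.$$
We deduce Theorem \ref{main} from the following statement, which is uniform over all shapes of gaps.

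\begin{Thm}\label{gapcount}
There exist a positive function $h$ on the set of gaps and a constant $c_0>0$ such that, uniformly in $v$,
$$\frac{N(v,T)}{h(v)\cdot T^{\alpha}}\to c_0\quad\text{as } \frac{T}{\kappa(v)}\to\infty .$$
\end{Thm}

\noindent{\bf Remarks:}
\begin{enumerate}
\item Theorem \ref{gapcount} includes the asymptotic count in the triangle between three externally tangent circles, which was first obtained in \cite{OhShah}.
\item We do not obtain a power saving error term. The results of \cite{KO} on horospheres, on general Kleinian groups and on prime curvatures are not treated here.
\end{enumerate}

\vs
\noindent{\bf Chains of tangent circles:}
The argument rests on one picture. In any interstice, a chain of circles runs into the cusp between two of the sides, with curvatures growing like $n^2$. Two consecutive circles of the chain, together with either side, bound a smaller interstice. For large $n$ this interstice is nearly similar to the model gap
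$$u:=(0,1,1).$$
Since $(n+1)^2/n^2\to1$, it also comes in nearly every small size. The proof then has three steps.
\begin{enumerate}
\item We construct an exponent $\delta$ and a weight $h$, homogeneous of degree $-\delta$, with $h(v)=h(v_0)+h(v_1)+h(v_2)$. The ratio of count to weight for a gap is then an average of the same ratio over the pieces of a subdivision (section \ref{weight}).
\item Any two large gaps can be subdivided so that a fixed proportion of the weight of each lies on nearly identical pieces. This forces the ratio to converge (section \ref{converge}).
\item A covering argument shows that $\delta=\alpha$ (section \ref{dimension}).
\end{enumerate}

Several of the ingredients are old. The decomposition of a triangle along a chain, and the comparison of triangles by monotonicity and scaling, are due to Boyd \cite{Boyd1971}, whose work is the closest to this paper in method. Step (3) is a version of his result \cite{Boyd1973}. The number $\delta$ and the weight $h$ are elementary counterparts of the zero of the pressure and the conformal measure of Mauldin and Urba\'nski \cite{MU}. That a parabolic point rules out periodic oscillation of the count is shown in \cite{PU}. Step (2) is an instance of Doeblin's coupling method, which Lindvall \cite{Lindvall} used to prove the classical renewal theorem. What we add is Proposition \ref{match}: Boyd's chains supply such a coupling directly, for all shapes at once.

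\section{Reduction to counting in a gap}\label{reduce}

\subsection{Linear coordinates}
For a gap $v=(a,b,c)$, put
$$x=a+b,\qquad y=a+c,\qquad z=b+c,\qquad q=\sqrt{ab+bc+ca},$$
and write $v=[x,y,z,q]$. These four coordinates are positive even when $a<0$. We have
$$x\le y\le z,\qquad \kappa(v)=\tfrac12(x+y+z)+2q .$$
For example, $u=[1,1,2,1]$ and $\kappa(u)=4$. The notation $v\le v'$ will mean that each of the {\it four} coordinates of $v$ is at most the corresponding coordinate of $v'$.

\begin{Lem}\label{basic}
Let $v=[x,y,z,q]$ be a gap.
\begin{enumerate}
\item The children of $v$ are gaps, given by
\begin{align*}
v_0&=[x,\; x+y+2q,\; x+z+2q,\; q+x],\\
v_1&=[y,\; x+y+2q,\; y+z+2q,\; q+y],\\
v_2&=[z,\; x+z+2q,\; y+z+2q,\; q+z].
\end{align*}
\item For every word $\omega$, we have $\kappa((\lambda v)_\omega)=\lambda\kappa(v_\omega)$ if $\lambda>0$, and $\kappa(v_\omega)\le\kappa(v'_\omega)$ if $v\le v'$.
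\item $\kappa(v)+3x\le\kappa(v_0)\le\kappa(v_1)\le\kappa(v_2)\le7\kappa(v)$.
\item $q\le\sqrt{xy}$, \ $z\le4y$, \ and \ $y\le\kappa(v)\le5y$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $d=\kappa(v)$. Then $d-c=x+2q>0$ and
$$ab+(a+b)d=q^2+x(x+2q)=(q+x)^2 .$$
This gives the formula for $v_0$. The other two follow by permuting $a,b,c$.

The formulas in (1) and the formula for $\kappa$ are linear with non-negative coefficients, which proves (2). They also show that $\kappa(v_i)-\kappa(v)$ equals $3x+2q$, $3y+2q$, $3z+2q$ for $i=0,1,2$ respectively, which proves (3).

Finally, $xy=q^2+a^2$. Hence $q$ and $|a|$ are at most $\sqrt{xy}\le y$, and so $z=x+y-2a\le4y$. The bounds on $\kappa(v)$ follow.
\end{proof}

The first coordinate never decreases on passing to a child. Therefore (3) gives
\begin{equation}\label{growth}
\kappa(v_\omega)\ge\kappa(v)+3x|\omega|,
\end{equation}
where $|\omega|$ is the length of $\omega$. In particular, $N(v,T)$ is finite.

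\subsection{From packings to gaps}
We use Descartes' theorem in the following form (see \cite{Coxeter, GLMWY}): if three mutually tangent circles of a packing have curvatures $a,b,c$, then the two circles tangent to all three have curvatures
$$a+b+c\pm2\sqrt{ab+bc+ca}.$$

\begin{Lem}\label{reduction}
If $\cP$ is a bounded packing or a strip packing, then there are gaps $v^{(1)},\dots,v^{(m)}$, with $m\ge1$, such that
$$N^{\cP}(T)=\sum_{i=1}^m N(v^{(i)},T)+O(1).$$
\end{Lem}

\begin{proof}
Consider an interstice $\Delta$ whose sides have curvatures $a,b,c$ and whose inscribed circle has curvature $d$. Put
$$q(\Delta):=\tfrac12(d-a-b-c)=\pm\sqrt{ab+bc+ca}.$$
By Descartes' theorem, the smaller interstice $\Delta'$ with sides $a,b,d$ has an inscribed circle of curvature $2(a+b+d)-c$. Hence
\begin{equation}\label{qgrow}
q(\Delta')=q(\Delta)+a+b ,
\end{equation}
and likewise for the other two. Suppose that $q(\Delta)$ and the pairwise sums of $a,b,c$ are positive. Then $a,b,c$, put in increasing order, form a gap $v$ with $\kappa(v)=d$, and the three smaller interstices satisfy the same hypothesis. So $\Delta$ contains exactly $N(v,T)$ circles of curvature at most $T$.

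Let $\cP$ be bounded. Comparing areas shows that there is a largest circle inside the enclosing one, and it is strictly smaller than the enclosing one. Hence there is $\eta>0$ such that the curvatures of any two circles of $\cP$ have sum at least $\eta$. By \eqref{qgrow}, $q$ increases by at least $\eta$ in each generation. After finitely many generations it is therefore positive for every interstice, and only finitely many circles have been drawn.

One period of a strip packing consists of $O(1)$ circles together with the contents of two interstices. Each has sides of curvatures $0,b,b$ for some $b>0$, and $q=b$.
\end{proof}

\section{Geometry of a chain of tangent circles}\label{chain}

The descendants $v,v_0,v_{00},\dots$ of $v=(a,b,c)$ all have the sides $a$ and $b$. Their inscribed circles form the chain described in the introduction. Write $0^n$ for the word consisting of $n$ zeros.

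\begin{Def}
The {\it side gaps} of $v=[x,y,z,q]$ are the descendants $v_{0^nj}$ with $n\ge0$ and $j\in\{1,2\}$. The {\it elongation} of $v$ is
$$\ell=\ell(v):=\sqrt{y/x}\ge1 .$$
\end{Def}

The elongation is roughly the number of circles in the chain whose size is comparable to that of the first one. The next estimate compares every side gap with the model gap $u$.

\begin{Lem}\label{cusp}
For every gap $v=[x,y,z,q]$, every $n\ge0$ and $j\in\{1,2\}$,
$$(n^2+\ell^2)\,x\cdot u\;\le\; v_{0^nj}\;\le\;(n+3\ell)^2\,x\cdot u .$$
\end{Lem}

\begin{proof}
By Lemma \ref{basic}(1) and induction, $v_{0^n}=[x,y_n,z_n,q_n]$, where
$$q_n=q+nx,\qquad y_n=y+2nq+n^2x,\qquad z_n=z+2nq+n^2x .$$
Apply Lemma \ref{basic}(1) to this gap. Since $z_{n+1}=x+z_n+2q_n$ and $u=[1,1,2,1]$, we read off that
$$y_n\cdot u\le v_{0^nj}\le z_{n+1}\cdot u .$$
Now $y=\ell^2x$, so $y_n\ge(n^2+\ell^2)x$. By Lemma \ref{basic}(4), $z\le4\ell^2x$ and $q\le\ell x$. Hence $z_{n+1}\le(n+1+2\ell)^2x\le(n+3\ell)^2x$.
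\end{proof}

\begin{Cor}\label{fat}
Every side gap $w=v_{0^nj}$ satisfies
\begin{enumerate}
\item $4(n^2+\ell^2)x\le\kappa(w)\le40(n^2+\ell^2)x$;
\item $40^{-1}\kappa(w)\cdot u\le w\le40\,\kappa(w)\cdot u$.
\end{enumerate}
\end{Cor}

\begin{proof}
Put $\lambda=(n^2+\ell^2)x$. Since $(n+3\ell)^2\le10(n^2+\ell^2)$, Lemma \ref{cusp} gives $\lambda u\le w\le10\lambda u$. As $\kappa(u)=4$, both claims follow.
\end{proof}

\section{The weight function $h$}\label{weight}

In this section we construct the exponent and the weight. We write $A\ll B$ if $A$ is at most a constant times $B$, and $A\asymp B$ if $A\ll B\ll A$. The constants are absolute, except that they may depend on $s$ in \eqref{zone}.

\begin{Prop}\label{h}
There exist $\delta>1/2$ and a positive function $h$ on the set of gaps such that
\begin{enumerate}
\item $h(\lambda v)=\lambda^{-\delta}h(v)$ for $\lambda>0$, and $h(v)\ge h(v')$ if $v\le v'$;
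\item $h(v)=h(v_0)+h(v_1)+h(v_2)$;
\item $h(v)\asymp\ell(v)\,\kappa(v)^{-\delta}$.
\end{enumerate}
\end{Prop}

\begin{proof}
For $k\ge1$, let $W_k$ be the set of words made of $k$ blocks of the form $0^nj$, with $n\ge0$ and $j\in\{1,2\}$. The division of such a word into blocks is unique. For $s>1/2$, set
$$Z_k(v,s):=\sum_{\omega\in W_k}\kappa(v_\omega)^{-s},\qquad Z_k(s):=Z_k(u,s).$$
By Corollary \ref{fat}(1) and Lemma \ref{basic}(4),
\begin{equation}\label{zone}
Z_1(v,s)\asymp x^{-s}\sum_{n\ge0}(n^2+\ell^2)^{-s}\asymp x^{-s}\ell^{1-2s}=\ell\, y^{-s}\asymp\ell\,\kappa(v)^{-s}.
\end{equation}
Next, $Z_{k+k'}(v,s)=\sum_{\omega\in W_k}Z_{k'}(v_\omega,s)$, and each $v_\omega$ in this sum is a side gap of some gap. Comparing it with $\kappa(v_\omega)\cdot u$ by Corollary \ref{fat}(2) and Lemma \ref{basic}(2), we obtain
\begin{equation}\label{mult}
40^{-s}\,Z_k(v,s)\,Z_{k'}(s)\le Z_{k+k'}(v,s)\le40^{s}\,Z_k(v,s)\,Z_{k'}(s).
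\end{equation}
Thus each $Z_k(s)$ is finite on $(1/2,\infty)$, and it is continuous there by dominated convergence. Consider the open sets
\begin{align*}
U^+&:=\{s>1/2:\ 40^{-s}Z_k(s)>1\text{ for some }k\},\\
U^-&:=\{s>1/2:\ 40^{s}Z_k(s)<1\text{ for some }k\}.
\end{align*}

These sets are disjoint. Indeed, by \eqref{mult},
$$\big(40^{-s}Z_k(s)\big)^i\le Z_{ik}(s)\le\big(40^{s}Z_k(s)\big)^i .$$
If $s$ belonged to $U^+$ with index $k$ and to $U^-$ with index $k'$, then $Z_{ikk'}(s)$ would tend both to $\infty$ and to $0$ as $i\to\infty$.

Neither set is empty. As $s\to1/2$, we have $Z_1(s)\ge40^{-s}\sum_n(n^2+1)^{-s}\to\infty$. On the other hand, $\kappa(u_\omega)\ge43$ for $\omega\in W_{13}$ by \eqref{growth}, so $40^sZ_{13}(s)\to0$ as $s\to\infty$.

Since $(1/2,\infty)$ is connected, it contains a point $\delta$ outside $U^+\cup U^-$. This means that
\begin{equation}\label{critical}
40^{-\delta}\le Z_k(\delta)\le40^{\delta}\quad\text{for all }k\ge1 .
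\end{equation}
By \eqref{zone}, \eqref{mult} and \eqref{critical}, uniformly in $k$ and $v$,
\begin{equation}\label{zbound}
Z_k(v,\delta)\asymp Z_1(v,\delta)\asymp\ell(v)\,\kappa(v)^{-\delta}.
\end{equation}

Let $\LIM$ be a Banach limit, that is, a positive, shift-invariant linear functional on bounded real sequences which takes the value $1$ on $(1,1,\dots)$. It exists by the Hahn--Banach theorem. Define
$$h(v):=\LIM_k\, Z_k(v,\delta).$$
Then (1) follows from Lemma \ref{basic}(2), and (3) from \eqref{zbound}. Sorting the words of $W_{k+1}$ by their first letter gives
$$Z_{k+1}(v,\delta)=Z_{k+1}(v_0,\delta)+Z_k(v_1,\delta)+Z_k(v_2,\delta),$$
and applying $\LIM$ proves (2).
\end{proof}

\section{Matching subdivisions and convergence of the count}\label{converge}

We keep $\delta$ and $h$ as in Proposition \ref{h}. The goal of this section is the following theorem.

\begin{Thm}\label{deltacount}
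There is $c_0>0$ such that $N(v,T)/(h(v)T^\delta)\to c_0$ as $T/\kappa(v)\to\infty$, uniformly in $v$.
\end{Thm}

\subsection{Subdivisions}
To {\it split} a gap is to replace it by its three children. A {\it subdivision} of $v$ is a family $\cC$ of gaps, counted with multiplicity, obtained from $\{v\}$ by finitely many splittings. By Proposition \ref{h}(2), the weights of its members add up to $h(v)$.

\begin{Prop}\label{match}
Let $0<\e\le1$ and $\rho:=(1+4\e)^2$. There is $p\in(0,1)$, depending only on $\e$, with the following property. For every $t>0$, every gap $v$ with $\kappa(v)\le\e^2t$ has a subdivision $\cC$ such that
\begin{enumerate}
\item $\kappa(w)\le100\,t$ for all $w\in\cC$;
\item the members $w\in\cC$ with $t\cdot u\le w\le\rho t\cdot u$ have total weight at least $p\cdot h(v)$.
\end{enumerate}
\end{Prop}

\begin{proof}
First split gaps with $\kappa\le\e^2t/7$ until none is left. This terminates by \eqref{growth}. It suffices to treat each of the resulting pieces separately, so by Lemma \ref{basic}(3) we may assume that
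$$\e^2t/7<\kappa(v)\le\e^2t .$$
Write $v=[x,y,z,q]$ and put $m:=\sqrt{t/x}$. Since $y\le\kappa(v)\le\e^2t$, we have $\ell\le\e m$.

Let $\cC$ be obtained by splitting $v_{0^n}$ for $n=0,1,\dots,L$, where $L:=\lfloor m+\ell\rfloor$. It consists of the side gaps $v_{0^nj}$ with $n\le L$, and the single gap $v_{0^{L+1}}$. By Lemma \ref{cusp}, these side gaps satisfy
$$v_{0^nj}\le(m+4\ell)^2x\cdot u\le\rho t\cdot u\le25\,t\cdot u .$$
So they have $\kappa\le100\,t$. Also $\kappa(v_{0^{L+1}})\le\kappa(v_{0^L1})$ by Lemma \ref{basic}(3). This proves (1).

If $n\ge m$, then Lemma \ref{cusp} also gives $v_{0^nj}\ge m^2x\cdot u=t\cdot u$. The interval $[m,m+\ell]$ contains at least $\lfloor\ell\rfloor\ge\ell/2$ integers, and $j$ takes two values. Hence at least $\ell$ members of $\cC$ lie between $t\cdot u$ and $\rho t\cdot u$. By Proposition \ref{h}(1), their total weight is at least
$$\ell\cdot(25\,t)^{-\delta}h(u).$$
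On the other hand, $h(v)\ll\ell\cdot(\e^2t)^{-\delta}$ by Proposition \ref{h}(3). Both $\ell$ and $t$ cancel in the quotient, so (2) holds with $p$ a small constant multiple of $\e^{2\delta}$.
\end{proof}

\subsection{Proof of Theorem \ref{deltacount}}
By scaling, we may fix the threshold $T=1$ and let $\kappa(v)\to0$. Define
$$M(v):=1+2N(v,1),\qquad f(v):=\frac{M(v)}{h(v)}>0 .$$
By Lemma \ref{basic}(2), $M(v)\ge M(v')$ if $v\le v'$. If $\kappa(v)>1$, then $M(v)=1$. If $\kappa(v)\le1$, then $N(v,1)=1+\sum_iN(v_i,1)$, which is to say that
$$M(v)=M(v_0)+M(v_1)+M(v_2).$$
Therefore, if a subdivision $\cC$ of $v$ is formed by splitting only gaps with $\kappa\le1$, then $f(v)$ is the weighted average
\begin{equation}\label{average}
f(v)=\sum_{w\in\cC}\frac{h(w)}{h(v)}\,f(w).
\end{equation}

\vs
\noindent{\bf Step I: $f$ is bounded.}
Let $\kappa(v)\le1$, and split gaps with $\kappa\le1$ until none is left. Every piece $w$ has $1<\kappa(w)\le7$, so $f(w)=1/h(w)\ll1$ by Proposition \ref{h}(3). By \eqref{average}, there is an absolute constant $B$ such that $f(v)\le B$ whenever $\kappa(v)\le1$.

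\vs
\noindent{\bf Step II: $f$ has a limit.}
For $0<r\le1$, put
$$f^+(r):=\sup_{\kappa(v)\le r}f(v),\qquad f^-(r):=\inf_{\kappa(v)\le r}f(v),\qquad\osc(r):=f^+(r)-f^-(r).$$
These functions are monotone and bounded, so they have limits as $r\to0$.

Fix $\e$, and let $\rho$ and $p$ be as in Proposition \ref{match}. Take $t>0$ so small that $r:=100\rho t\le1$, and consider the gap $g:=\rho t\cdot u$. Then $f(g)\le B$. The monotonicity of $M$ and Proposition \ref{h}(1) give
\begin{align*}
f(w)&\le\rho^{\delta}f(g)&&\text{if } g\le w\le\rho g,\\
f(w)&\ge\rho^{-\delta}f(g)&&\text{if } \rho^{-1}g\le w\le g .
\end{align*}

Let $\kappa(v)\le\e^2t$, and apply Proposition \ref{match} with $\rho t$ in place of $t$. All pieces have $\kappa\le r\le1$, so \eqref{average} holds and $f\le f^+(r)$ on every piece. A proportion at least $p$ of the weight lies on pieces with $g\le w\le\rho g$. We use the bound $\rho^\delta f(g)$ on a proportion exactly $p$ of the weight, and the bound $f^+(r)$ on the rest. This gives
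\begin{equation}\label{upper}
f(v)\le p\,\rho^{\delta}f(g)+(1-p)f^+(r).
\end{equation}
Applying Proposition \ref{match} with $t$ itself gives, in the same way,
\begin{equation}\label{lower}
f(v)\ge p\,\rho^{-\delta}f(g)+(1-p)f^-(r).
\end{equation}
Take the supremum over $v$ in \eqref{upper} and the infimum in \eqref{lower}, and subtract:
$$\osc(\e^2t)\le p\,(\rho^\delta-\rho^{-\delta})B+(1-p)\osc(100\rho t).$$
Now let $t\to0$. Both oscillations have the same limit, so rearranging and dividing by $p$ leaves
$$\lim_{r\to0}\osc(r)\le(\rho^\delta-\rho^{-\delta})B .$$
Letting $\e\to0$, so that $\rho\to1$, shows that this limit is zero. Hence $f(v)$ tends to a limit as $\kappa(v)\to0$. We denote it by $2c_0$.

\vs
\noindent{\bf Step III: the limit is positive.}
For any one choice of $\e$ and $t$ as above, \eqref{lower} gives $2c_0\ge p\rho^{-\delta}f(g)>0$.

\vs
Finally, for any gap $v$ and any $T>0$,
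$$f(T^{-1}v)=\frac{1+2N(v,T)}{h(v)\,T^\delta}.$$
As $T/\kappa(v)\to\infty$, the left side tends to $2c_0$, and $h(v)T^\delta\gg(T/\kappa(v))^\delta$ tends to infinity. This proves the theorem.\qed

\section{The exponent and the residual set}\label{dimension}

It remains to identify $\delta$. This could be done by quoting Boyd \cite{Boyd1973, Boyd1982}, but \eqref{critical} allows a short direct proof. We use the mass distribution principle \cite[Ch.~4]{Falconer}: if a set carries a Borel probability measure $\mu$, and there is a constant $A$ with $\mu(D)\le Ar^s$ for every disc $D$ of sufficiently small radius $r$, then the set has Hausdorff dimension at least $s$.

\begin{Prop}\label{dim}
We have $\delta=\alpha$.
\end{Prop}

\begin{proof}
Let $\Delta$ be the bounded interstice between a line and two unit circles, all mutually tangent. Its gap is $u$. Let $\Delta_\omega\subset\Delta$ be the interstice corresponding to $u_\omega$, and write $\kappa_\omega:=\kappa(u_\omega)$. Let $\Lambda$ be what remains of $\Delta$ when all the open inscribed discs are removed. Any two interstices are M\"obius equivalent, so the residual set of a packing, viewed in the sphere, is a union of four M\"obius images of $\Lambda$. Hence $\alpha=\dim_H\Lambda$.

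The circle through the three vertices of $\Delta_\omega$ has curvature $q(u_\omega)$. Indeed, it is the incircle of the triangle formed by the centers of the three sides, so this is Heron's formula; a straight side is a limiting case. This circle encloses $\Delta_\omega$, whose sides are concave or straight. Thus $\diam\Delta_\omega\le2/q(u_\omega)$, and Corollary \ref{fat}(2) gives
\begin{equation}\label{diam}
\diam\Delta_\omega\le80/\kappa_\omega\quad\text{for }\omega\in W_k,\ k\ge1 .
\end{equation}
Recall also that $\kappa_\omega\ge3k$ for $\omega\in W_k$, by \eqref{growth}.

\vs
\noindent{\bf Upper bound.}
Each point of $\Lambda$ lies in $\bigcap_n\Delta_{i_1\cdots i_n}$ for some infinite sequence $i_1i_2\cdots$. Only countably many sequences are eventually zero. Each of these determines a single point, because $q(v_{0^n})\to\infty$ for every gap $v$. Every other sequence has an initial segment in each $W_k$. So, apart from a fixed countable set, $\Lambda$ is covered by $\{\Delta_\omega:\omega\in W_k\}$ for every $k$. The diameters tend to zero uniformly as $k\to\infty$, and by \eqref{diam} and \eqref{critical},
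$$\sum_{\omega\in W_k}(\diam\Delta_\omega)^\delta\le80^\delta Z_k(\delta)\ll1 .$$
Hence $\alpha\le\delta$.

\vs
\noindent{\bf Lower bound.}
Fix $1/2<s<\delta$. Since $Z_k(s)\ge(3k)^{\delta-s}Z_k(\delta)\to\infty$, we can choose $k$ and a finite set $F\subset W_k$ with $\sum_{\tau\in F}\kappa_\tau^{-s}\ge40^s$. Let $F^*$ be the set of concatenations of words of $F$, including the empty word. For $\omega\in F^*$ we have $u_\omega\le40\kappa_\omega\cdot u$, so $\kappa_{\omega\tau}\le40\kappa_\omega\kappa_\tau$. Therefore
\begin{equation}\label{mass}
\sum_{\tau\in F}\kappa_{\omega\tau}^{-s}\ge\kappa_\omega^{-s}.
\end{equation}

Build a random infinite word as follows. Start from the empty word, and having reached $\omega$, append $\tau\in F$ with probability proportional to $\kappa_{\omega\tau}^{-s}$. By \eqref{mass} and induction, a given $\omega\in F^*$ is reached with probability at most $(4/\kappa_\omega)^s$. The nested interstices $\Delta_\omega$ shrink to a random point of $\Lambda$. Let $\mu$ be its distribution.

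Let $D$ be a disc of radius $r<1/4$, and stop the process at the first $\omega\in F^*$ with $\kappa_\omega\ge1/r$. By Lemma \ref{basic}(3), $\kappa_\omega\le K/r$, where $K:=\max_{\tau\in F}7^{|\tau|}$. If such a $\Delta_\omega$ meets $D$, then by \eqref{diam} it lies in the concentric disc of radius $81r$. The open discs inscribed in these interstices are disjoint and have radius at least $r/K$. Comparing areas, at most $(81K)^2$ of the stopped interstices meet $D$. Hence
$$\mu(D)\le(81K)^2(4r)^s .$$
So $\alpha\ge s$, and we let $s\to\delta$.
\end{proof}

\noindent{\bf Proof of Theorems \ref{main} and \ref{gapcount}:}
Theorem \ref{deltacount} and Proposition \ref{dim} together give Theorem \ref{gapcount}. By Lemma \ref{reduction}, Theorem \ref{main} follows with
$$c_{\cP}=c_0\sum_{i=1}^m h(v^{(i)})>0 .$$
This completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{Boyd1971}
David~W. Boyd.
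\newblock The disk-packing constant.
\newblock {\em Aequationes Math.}, 7:182--193, 1971.

\bibitem{Boyd1973}
David~W. Boyd.
\newblock The residual set dimension of the Apollonian packing.
\newblock {\em Mathematika}, 20:170--174, 1973.

\bibitem{Boyd1982}
David~W. Boyd.
\newblock The sequence of radii of the Apollonian packing.
\newblock {\em Math. Comp.}, 39(159):249--254, 1982.

\bibitem{Coxeter}
H.~S.~M. Coxeter.
\newblock The problem of Apollonius.
\newblock {\em Amer. Math. Monthly}, 75:5--15, 1968.

\bibitem{Edwards}
Samuel~C. Edwards.
\newblock Counting circles in Kleinian circle packings.
\newblock Preprint, arXiv:2611.16328, 2026.

\bibitem{Falconer}
Kenneth Falconer.
\newblock {\em Fractal geometry: mathematical foundations and applications}.
\newblock Wiley, Chichester, 1990.

\bibitem{GLMWY}
Ronald~L. Graham, Jeffrey~C. Lagarias, Colin~L. Mallows, Allan~R. Wilks, and Catherine~H. Yan.
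\newblock Apollonian circle packings: geometry and group theory. I. The Apollonian group.
\newblock {\em Discrete Comput. Geom.}, 34(4):547--585, 2005.

\bibitem{KK}
Marc Kesseb\"ohmer and Sabrina Kombrink.
\newblock Minkowski measurability of infinite conformal graph directed systems and application to Apollonian packings.
\newblock arXiv:1702.02854, 2017.

\bibitem{KL}
Alex Kontorovich and Christopher Lutsko.
\newblock Effective counting in sphere packings.
\newblock arXiv:2205.13004, 2022.

\bibitem{KO}
Alex Kontorovich and Hee Oh.
\newblock Apollonian circle packings and closed horospheres on hyperbolic 3-manifolds. With an appendix by Hee Oh and Nimish Shah.
\newblock {\em J. Amer. Math. Soc.}, 24(3):603--648, 2011.

\bibitem{Lalley}
Steven~P. Lalley.
\newblock Renewal theorems in symbolic dynamics, with applications to geodesic flows, noneuclidean tessellations and their fractal limits.
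\newblock {\em Acta Math.}, 163:1--55, 1989.

\bibitem{LeeOh}
Min Lee and Hee Oh.
\newblock Effective circle count for Apollonian packings and closed horospheres.
\newblock {\em Geom. Funct. Anal.}, 23(2):580--621, 2013.

\bibitem{Lindvall}
Torgny Lindvall.
\newblock A probabilistic proof of Blackwell's renewal theorem.
\newblock {\em Ann. Probab.}, 5(3):482--485, 1977.

\bibitem{MU}
R.~Daniel Mauldin and Mariusz Urba\'nski.
\newblock Dimension and measures for a curvilinear Sierpinski gasket or Apollonian packing.
\newblock {\em Adv. Math.}, 136(1):26--38, 1998.

\bibitem{McMullen}
Curtis~T. McMullen.
\newblock Hausdorff dimension and conformal dynamics. III. Computation of dimension.
\newblock {\em Amer. J. Math.}, 120(4):691--721, 1998.

\bibitem{OhShah}
Hee Oh and Nimish Shah.
\newblock The asymptotic distribution of circles in the orbits of Kleinian groups.
\newblock {\em Invent. Math.}, 187(1):1--35, 2012.

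\bibitem{Pollicott}
Mark Pollicott.
\newblock Apollonian circle packings.
\newblock In {\em Fractal geometry and stochastics V}, volume 70 of {\em Progr. Probab.} Birkh\"auser, 2015.

\bibitem{PU}
Mark Pollicott and Mariusz Urba\'nski.
\newblock Asymptotic counting in conformal dynamical systems.
\newblock {\em Mem. Amer. Math. Soc.}, 271(1327), 2021.

\bibitem{Vinogradov}
Ilya Vinogradov.
\newblock Effective bisector estimate with application to Apollonian circle packings.
\newblock {\em Int. Math. Res. Not.}, (12):3217--3262, 2014.

\end{thebibliography}
\end{document}
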